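\documentclass[11pt,a4paper]{article}

\usepackage[left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{xspace}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\theoremstyle{plain}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{prop}[defi]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[defi]{Remark}

\newcommand{\PR}{\ensuremath{\mathrm{PR}}\xspace}
\newcommand{\SR}{\ensuremath{\mathrm{SR}}\xspace}
\newcommand{\CPR}{\ensuremath{\mathrm{cost\text{-}PR}}\xspace}
\newcommand{\CSR}{\ensuremath{\mathrm{cost\text{-}SR}}\xspace}
\newcommand{\PHP}{\mathsf{PHP}^{m}_{n}}
\newcommand{\BPHP}{\mathsf{bPHP}^{m}_{n}}
\newcommand{\cost}[1]{\mathrm{cost}(#1)}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\rest}[1]{{\upharpoonright}_{#1}}
\newcommand{\STEP}[2]{\medskip\noindent\textbf{Step #1.} \emph{``#2''.}\ }

\title{Unit clauses suffice for the cost of the\\ weak pigeonhole principle}
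\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Redundancy rules let a MaxSAT proof discard solutions, as long as an optimal
one survives. The \CSR calculus, which is built on such a rule, has
polynomial size proofs that the weak pigeonhole principle $\PHP$ has minimum
cost $m-n$ [Bonacina-Bonet-Buss-Lauria'25].

In this paper, we give a simpler proof of that theorem. Our derivation
consists of four groups of unit clauses, and each group is checked directly
against the definition of the rule. It needs no auxiliary lemmas, no extension
clauses and no reduction to smaller instances. Its length is optimal up to
a factor $1+2/(m-1)$.

We conclude by showing that, after a change to one group, the derivation works
in the more restrictive calculus \CPR.
\end{abstract}

\section{Introduction}

This paper is about certifying the optimum of the weak pigeonhole principle
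with redundancy rules. In SAT, these rules add clauses that need not follow
from the formula, but that keep it satisfiable if it was. Two prominent
examples are propagation redundancy (\PR), due to Heule, Kiesl and
Biere~\cite{HKB}, and substitution redundancy (\SR), due to Buss and
Thapen~\cite{BT}. In MaxSAT, an added clause must also leave the minimum cost
unchanged. Rules of this kind were studied by Ihalainen, Berg and
J\"arvisalo~\cite{IBJ}, and then by Bonacina, Bonet, Buss and
Lauria~\cite{BBBL}, who introduced a hierarchy of polynomially checkable
calculi that includes \CPR and \CSR.

The main upper bound in~\cite{BBBL} is their Theorem~6.3: for all
$m>n\geq 1$, \CSR proves in polynomial size that the pigeonhole formula with
$m$ pigeons and $n$ holes has cost $m-n$. Their argument begins with two
preprocessing phases. It continues with an induction, each round of which
takes six steps to remove one pigeon and one hole, using symmetries of both
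the pigeons and the holes. Three lemmas support it: one to introduce extension
clauses, one to apply symmetries, and one to disregard old clauses.

We prove the same theorem with a derivation made only of unit clauses
(Theorem~\ref{thm:main}). The idea is to \emph{postpone sending any pigeon to
a hole}. After ruling out collisions, we only derive that pigeon $i$ avoids
hole $j$ whenever $i>j$. When we reach hole $j$, the clauses derived for the
earlier holes still treat the pigeons $j,\dots,m$ alike, so a swap of two
pigeons justifies each new clause. In the end the last $m-n$ pigeons have
nowhere to go, and one fixed assignment places all the others. No old clause
ever gets in the way, so there is nothing to clean up.

The individual inferences have clear precedents. The same triangle of unit
clauses is derived, by way of longer clauses, in the SAT refutations
of~\cite{HKB} and~\cite[Theorem~4.3]{BT}. Swaps as witnesses shorten such
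refutations in the work of Rebola-Pardo~\cite{RP} and of Codel, Avigad and
Heule~\cite{CAH}. Closest to our Step~2 is the work of Anders, Codel and
Heule~\cite{ACH}, who derive a triangle of unit clauses in \SR by swapping the
rows of a symmetric matrix of literals, adapting orbitopal fixing~\cite{KPP}.
Those refutations do not deal with cost. Our Step~1 is the second
preprocessing phase of~\cite{BBBL} with a smaller witness, and our Step~4
shares with~\cite[Lemma~4.1]{BBBL} the idea of taking an optimal solution as
the witness. Our contribution is to show that these inferences alone, in the
right order, respect the cost condition and certify the exact optimum. Short
proofs of the cost of pigeonhole formulas in a different calculus, which acts
on soft clauses, appear in~\cite{BBL}.

As in~\cite{BBBL}, derivations may not delete clauses or use new variables. We
take only definitions from that paper, and our proofs use none of its results.

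\paragraph*{Structure of the paper}
Section~\ref{sec:prelim} recalls the notation and the calculi.
Section~\ref{sec:php} proves the theorem.
Section~\ref{sec:pr}, which is not needed for that proof, strengthens the
upper bound to \CPR. Section~\ref{sec:conclusions} lists two questions.

\section{Preliminaries}
\label{sec:prelim}

We write $[n]$ for $\{1,\dots,n\}$, and we view CNF formulas as sets of
clauses. The empty clause is~$\bot$.

\paragraph*{Substitutions and assignments}
A \emph{substitution} $\sigma$ sends each variable to $0$, to $1$ or to
a literal. It commutes with negation and fixes the constants. When we define
one, the variables we do not mention are sent to themselves. Composition is
$(\tau\circ\sigma)(x)=\tau(\sigma(x))$. A substitution is an \emph{assignment}
if $\sigma(x)\in\{0,1,x\}$ for all $x$, and it is \emph{total} if all its
values are constants. The formula $\Gamma\rest{\sigma}$ results from applying
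$\sigma$ to $\Gamma$ and dropping satisfied clauses and false literals. Thus
$\Gamma\rest{\tau\circ\sigma}=(\Gamma\rest{\sigma})\rest{\tau}$. For a clause
$C$, the assignment $\ol{C}$ falsifies the literals of $C$ and sets nothing
else.

\paragraph*{Unit propagation}
We write $\Gamma\vdash_1 D$ if unit propagation on $\Gamma\rest{\ol{D}}$
reaches $\bot$, and $\Gamma\vdash_1\Delta$ if this holds for all $D\in\Delta$.
In particular, $\Gamma\vdash_1\Delta$ whenever $\Delta\subseteq\Gamma$.

\paragraph*{Redundancy rules for MaxSAT}
A MaxSAT instance is a CNF formula $\Gamma$ with designated \emph{blocking
variables}. For a total assignment $\tau$, $\cost{\tau}$ counts the blocking
variables that $\tau$ makes true. The least cost of an assignment satisfying
$\Gamma$ is $\cost{\Gamma}$.

\begin{defi}[{\cite[Definition~3.2]{BBBL}}]
\label{def:csr}
A clause $C$ is \CSR with respect to $\Gamma$ if some substitution $\sigma$,
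called the \emph{witness}, satisfies
\begin{enumerate}
  \item $\Gamma\rest{\ol{C}}\ \vdash_1 (\Gamma\cup\{C\})\rest{\sigma}$, and
        \hfill\emph{(redundancy)}
  \item $\cost{\tau\circ\sigma}\leq\cost{\tau}$ for every total assignment
        $\tau\supseteq\ol{C}$. \hfill\emph{(cost)}
\end{enumerate}
If $\sigma$ is an assignment, then $C$ is \CPR with respect to $\Gamma$.
\end{defi}

The cost condition ranges over all extensions of $\ol{C}$, including those
that falsify $\Gamma$.

A \emph{\CSR derivation} adds clauses over the variables of the instance, one
at a time. Each new clause either follows by resolution or weakening, or comes
with a witness that it is \CSR with respect to the \emph{database}, which is
the instance together with all earlier clauses. The derivation \emph{proves
that the cost is $k$} if it contains the unit clause $b$ for $k$ of the
blocking variables $b$, and the unit clause $\ol{b}$ for all the others.
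The \CPR calculus is defined in the same way.

\section{A short proof of the minimum cost of \texorpdfstring{$\PHP$}{PHP}}
\label{sec:php}

The formula $\BPHP$ consists of the clauses
\begin{align*}
  T_i\ =\ {}& p_{i,1}\lor\dots\lor p_{i,n}\lor b_i
     && \text{for } i\in[m] && \text{(\emph{totality})},\\
  & \ol{p_{i,j}}\lor\ol{p_{k,j}}\lor b_{i,k,j}
     && \text{for } 1\leq i<k\leq m,\ j\in[n] && \text{(\emph{injectivity})}.
\end{align*}
Its blocking variables are all the $b_i$ and all the $b_{i,k,j}$. The names
$b_{i,k,j}$ and $b_{k,i,j}$ denote the same variable.

\begin{thm}
\label{thm:main}
For all $m>n\geq1$, there is a polynomial size \CSR proof of
$\cost{\BPHP}=m-n$. It consists of $O(m^2n)$ clauses, all of them unit clauses.
\end{thm}

\begin{proof}
We derive four groups of unit clauses by the \CSR rule. Throughout, $C$ is the
clause being added and $\Gamma$ is the database at that moment.

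\STEP{1}{There are no collisions}
Derive all the clauses $C=\ol{b_{i,k,j}}$, in any order, with witness
\[
  \sigma=\{b_{i,k,j}\mapsto 0,\ p_{k,j}\mapsto 0,\ b_k\mapsto 1\}.
\]
On any $\tau\supseteq\ol{C}$, the witness turns off $b_{i,k,j}$ and turns on
at most one blocking variable, so the cost condition holds.

The clauses of $\Gamma\cup\{C\}$ that mention these three variables are $C$,
$T_k$ and the injectivity clauses containing $\ol{p_{k,j}}$. All of them are
satisfied by $\sigma$. The other clauses are changed by neither $\sigma$ nor
$\ol{C}$. Hence $(\Gamma\cup\{C\})\rest{\sigma}\subseteq\Gamma\rest{\ol{C}}$.

\STEP{2}{Pigeon $i$ avoids hole $j$ if $i>j$}
For $j=1,\dots,n$, and within each $j$ for $i=j+1,\dots,m$, derive
$C=\ol{p_{i,j}}$. The witness is $\sigma=\ol{C}\circ\pi$, where $\pi$ swaps
pigeons $i$ and~$j$:
\[
  p_{i,h}\leftrightarrow p_{j,h},\qquad
  b_i\leftrightarrow b_j,\qquad
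  b_{i,k,h}\leftrightarrow b_{j,k,h}
  \qquad\text{for } h\in[n],\ k\in[m]\setminus\{i,j\}.
\]
For $\tau\supseteq\ol{C}$ we have $\tau\circ\sigma=\tau\circ\pi$. Since $\pi$
permutes the blocking variables, the cost condition holds.

The swap maps $\Gamma$ onto itself. Indeed, it permutes the clauses of $\BPHP$
and the units of Step~1. For each earlier hole $h<j$ it permutes the units
$\ol{p_{k,h}}$ with $k>h$, because $i$ and $j$ both exceed $h$. Finally, it
fixes the units $\ol{p_{k,j}}$ with $j<k<i$. Therefore
\[
  (\Gamma\cup\{C\})\rest{\sigma}\ =\ \Gamma\rest{\ol{C}}\cup\{\ol{p_{j,j}}\}.
\]
Now $\Gamma\rest{\ol{C}}$ contains $\ol{p_{j,j}}\lor b_{j,i,j}$, from
injectivity, and $\ol{b_{j,i,j}}$, from Step~1. So
$\Gamma\rest{\ol{C}}\vdash_1\ol{p_{j,j}}$, and the redundancy condition holds.

\STEP{3}{The last $m-n$ pigeons do not fly}
For each $i>n$, derive $C=b_i$ with witness $\sigma=\ol{C}$. The cost
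condition holds because $\tau\circ\sigma=\tau$. The redundancy condition asks
only for $\Gamma\rest{\ol{C}}\vdash_1\bot$. This is true because
$\Gamma\rest{\ol{C}}$ contains $p_{i,1}\lor\dots\lor p_{i,n}$ and, from
Step~2, the units $\ol{p_{i,1}},\dots,\ol{p_{i,n}}$.

\STEP{4}{The first $n$ pigeons fly}
For each $i\leq n$, derive $C=\ol{b_i}$ with witness
\[
  \sigma=\{p_{j,j}\mapsto 1,\ b_j\mapsto 0 : j\in[n]\}\ \cup\
         \{p_{k,j}\mapsto 0 : k\in[m],\ j\in[n],\ k\neq j\}.
\]
No blocking variable is turned on, so the cost condition holds.

The witness satisfies $T_1,\dots,T_n$, the injectivity clauses, and all the
units of Steps~2 and~4. For $k>n$ it reduces $T_k$ to the unit $b_k$ of
Step~3. Hence $(\Gamma\cup\{C\})\rest{\sigma}$ consists of the units of
Steps~1 and~3, and these belong to $\Gamma\rest{\ol{C}}$.

\medskip
We have derived $b_{n+1},\dots,b_m$ and the negation of every other blocking
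variable, so this is a proof of $\cost{\BPHP}=m-n$. The formula has $O(m^2n)$
variables. The derivation has at most one clause for each of them, and each
witness lists at most one value for each of them. So the size is polynomial.
\end{proof}

\begin{rem}
Any proof of $\cost{\BPHP}=m-n$ contains a unit clause for each of the
$n\binom{m}{2}+m$ blocking variables. Besides these, ours contains only the
clauses of Step~2, of which there are fewer than $mn$. Its length is therefore
within a factor $1+2/(m-1)$ of the minimum.
\end{rem}

\section{Short proofs without substitutions}
\label{sec:pr}

Only Step~2 uses a witness that is not an assignment. We can replace it with
the binary clauses of the \PR refutation in~\cite{HKB}, if we treat ``not
flying'' as one more hole, of unlimited capacity.

\begin{prop}
\label{prop:pr}
For all $m>n\geq1$, there is a \CPR proof of $\cost{\BPHP}=m-n$ with $O(m^2n)$
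clauses.
\end{prop}

\begin{proof}
Write $p_{k,0}$ for $b_k$. Perform Step~1, and then go through the pairs
$(i,j)$ in the order of Step~2. For each pair, first derive, for every
$h\in\{0\}\cup\{j+1,\dots,n\}$, the clause
\[
  C=\ol{p_{i,j}}\lor\ol{p_{j,h}}
  \quad\text{with witness}\quad
  \sigma=\{p_{i,j}\mapsto0,\ p_{j,h}\mapsto0,\ p_{i,h}\mapsto1,\ p_{j,j}\mapsto1\}.
\]
If $h\neq0$, no blocking variable changes. If $h=0$, then $b_j$ is turned off
and at most $b_i$ is turned on. So the cost condition holds.

For the redundancy condition, a clause that $\sigma$ does not touch is not
touched by $\ol{C}$ either, and so it appears on both sides. This covers all
the units derived so far. The remaining clauses are of three kinds.
\begin{itemize}
  \item The clauses $T_i$, $T_j$ and the binary clauses of the current pair
  are satisfied by $\sigma$.
  \item A binary clause of an earlier pair is a weakening of the unit derived
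  for that pair. Under $\sigma$ it is satisfied or remains such a weakening.
  \item An injectivity clause that $\sigma$ touches but does not satisfy
  becomes $\ol{p_{k,j}}\lor b_{j,k,j}$ or, when $h\neq0$,
  $\ol{p_{k,h}}\lor b_{i,k,h}$, for some $k\notin\{i,j\}$. In
  $\Gamma\rest{\ol{C}}$ pigeon $i$ sits in hole $j$ and pigeon $j$ in hole
  $h$. So injectivity and Step~1 give $\ol{p_{k,j}}$, respectively
  $\ol{p_{k,h}}$, by unit propagation.
\end{itemize}

Next derive $\ol{p_{i,j}}$ with witness $\{p_{i,j}\mapsto1\}$. As in Step~3,
it is enough that setting $p_{i,j}=1$ propagates to $\bot$. It does, since
every literal $p_{j,h}$ of $T_j$ becomes false: by the earlier units if
$1\leq h<j$, by injectivity and Step~1 if $h=j$, and by the new binary clauses
otherwise.

Steps~3 and~4 now apply as before, because the witness of Step~4 satisfies
all the binary clauses. There are at most $mn^2\leq m^2n$ of these.
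\end{proof}

\section{Conclusions and open problems}
\label{sec:conclusions}

We showed that \CSR certifies the optimum of the weak pigeonhole principle
with unit clauses alone, and that \CPR does so with unit and binary clauses.
Both derivations rely on the pigeons being interchangeable, which suggests two
questions.
\begin{enumerate}
  \item Suppose each pigeon may use only its neighbours in a given bipartite
  graph. For which graphs does \CSR prove the minimum cost in polynomial size?
  \item Step~2 preserves cost because all blocking variables count equally.
  Is there an equally simple derivation when the blocking variables carry
  arbitrary weights?
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{ACH}
M.~Anders, C.~Codel and M.~J.~H. Heule.
Orbitopal fixing in SAT.
arXiv:2601.16855, 2026.

\bibitem{BBBL}
I.~Bonacina, M.~L. Bonet, S.~Buss and M.~Lauria.
Redundancy rules for MaxSAT.
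arXiv:2511.14657, 2025. Extended abstract in \emph{SAT 2025}, LIPIcs 341,
article~7. Statement numbers refer to the arXiv version.

\bibitem{BBL}
I.~Bonacina, M.~L. Bonet and M.~Lauria.
MaxSAT resolution with inclusion redundancy.
In \emph{SAT 2024}, LIPIcs 305, pages 7:1--7:15, 2024.

\bibitem{BT}
S.~Buss and N.~Thapen.
DRAT and propagation redundancy proofs without new variables.
\emph{Logical Methods in Computer Science}, 17(2):12:1--12:31, 2021.

\bibitem{CAH}
C.~R. Codel, J.~Avigad and M.~J.~H. Heule.
Verified substitution redundancy checking.
In \emph{FMCAD 2024}, pages 186--196, 2024.

\bibitem{HKB}
M.~J.~H. Heule, B.~Kiesl and A.~Biere.
Strong extension-free proof systems.
\emph{Journal of Automated Reasoning}, 64(3):533--554, 2020.

\bibitem{IBJ}
H.~Ihalainen, J.~Berg and M.~J\"arvisalo.
Clause redundancy and preprocessing in maximum satisfiability.
In \emph{IJCAR 2022}, pages 75--94, 2022.

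\bibitem{KPP}
V.~Kaibel, M.~Peinhardt and M.~E. Pfetsch.
Orbitopal fixing.
\emph{Discrete Optimization}, 8(4):595--610, 2011.

\bibitem{RP}
A.~Rebola-Pardo.
Even shorter proofs without new variables.
In \emph{SAT 2023}, LIPIcs 271, article~22, 2023.

\end{thebibliography}

\end{document}
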